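\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Tietze's theorem for JB$^*$-algebras and JB$^*$-triples]{The strict topology and Tietze's theorem for the multipliers of JB$^*$-algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Polo, Garc\'es, Li and Peralta proved that a surjective Jordan $^*$-homomorphism defined on a $\sigma$-unital JB$^*$-algebra extends to a surjection between the multiplier algebras. We determine how far countability can be relaxed. A JB$^*$-algebra $\A$ has a partition of unity, of any cardinality, if and only if the extension theorem holds for every JB$^*$-algebra containing $\A$ as a nondegenerate subalgebra. The necessity of the condition is a noncommutative form of Tamano's theorem, and seems to be new even for C$^*$-algebras. The sufficiency is proved for JB$^*$-triples. To this end we introduce a strict topology on the multipliers $M(E)$ of an arbitrary JB$^*$-triple $E$. We show that $M(E)$ is the strict completion of $E$, that its strict dual is $E^*$, and that its product is separately strictly continuous, and jointly so on bounded sets. For JB$^*$-algebras we recover the J-strict topology and answer the four questions left open by those authors.
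\end{abstract}

\maketitle

\section{Introduction}

The multiplier algebra $M(A)$ of a C$^*$-algebra $A$ plays the role of the bounded continuous functions on a locally compact space, and three classical theorems support this view. R.~C. Busby proved that $M(A)$ is the strict completion of $A$ \cite{Busby}. D.~C. Taylor identified its strict dual with $A^*$ \cite{Taylor}. The third is the noncommutative Tietze theorem: if $A$ is $\sigma$-unital, a surjective $^*$-homomorphism $A\to B$ extends to a surjection $M(A)\to M(B)$. It is due to G.~K. Pedersen \cite[Theorem 10]{Ped}, after the separable case in \cite{APT}. Versions for Hilbert C$^*$-modules were obtained by D. Baki\'c and B. Gulja\v{s} \cite{Bakic,BG}.

Let us fix the Jordan terminology. A \emph{JB$^*$-algebra} is a complex Jordan--Banach algebra $\A$ with an involution such that $\|U_a(a^*)\|=\|a\|^3$, where $U_a(b)=2(a\circ b)\circ a-a^2\circ b$. Its bidual is a JB$^*$-algebra with a unit $\one$, and $r(a)\in\A^{**}$ will denote the range projection of $a\in\A_+$ (see \cite{HOS,Wright} for the general theory). A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $E$ with a continuous product $\{a,b,c\}=L(a,b)c$, symmetric and linear in $a,c$ and conjugate linear in $b$, such that $L(a,a)$ is hermitian with non-negative spectrum, $\|\{a,a,a\}\|=\|a\|^3$, and
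\begin{equation}\label{eq:jordan}
L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}.
\end{equation}
JB$^*$-algebras are JB$^*$-triples for $\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*$. The multipliers of a JB$^*$-algebra, due to C.~M. Edwards \cite{Ed}, and those of a JB$^*$-triple, due to L.~J. Bunce and C.-H. Chu \cite{BC}, are
\[
M(\A)=\{x\in\A^{**}:x\circ\A\subseteq\A\},\qquad M(E)=\{x\in E^{**}:\{x,E,E\}\subseteq E\}.
\]
They form a JB$^*$-algebra and a JB$^*$-triple containing $\A$ and $E$, respectively, as closed ideals. The two definitions agree on JB$^*$-algebras.

F.~J. Fern\'andez-Polo, J.~J. Garc\'es, L. Li and A.~M. Peralta \cite{FGLP} introduced the \emph{J-strict topology} of $M(\A)$, given by the seminorms $x\mapsto\|a\circ x\|$ ($a\in\A$), and extended the three classical theorems to JB$^*$-algebras. Say that $\A$ has the \emph{Tietze property} if, for every surjective Jordan $^*$-homomorphism $\Phi:\A\to\B$, the extension $\tilde\Phi=\Phi^{**}|_{M(\A)}$ maps $M(\A)$ onto $M(\B)$. Their Theorem 4.4 states that $\sigma$-unital JB$^*$-algebras have this property. Some hypothesis is needed, since $C_0(L)$ has the Tietze property exactly when $L$ is normal.

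We shall find the weakest hypothesis which, like $\sigma$-unitality, passes from $\A$ to every algebra containing it as a \emph{nondegenerate} subalgebra, that is, sharing an approximate unit with it. A \emph{partition of unity} in $\A$ is a family of positive elements whose weak$^*$ sum in $\A^{**}$ is $\one$. Our main result (Theorem~\ref{t:main}) is that \emph{$\A$ has a partition of unity if and only if every JB$^*$-algebra containing $\A$ as a nondegenerate subalgebra has the Tietze property.}

The C$^*$-algebras with a partition of unity are the \emph{para-unital} algebras recently introduced by I. Choi \cite{Choi} in connection with Kasparov theory, and we adopt that name. The algebra $C_0(L)$ is para-unital precisely when $L$ is paracompact \cite[Proposition 4.5]{Choi}; see \cite{CF} for an earlier link between paracompactness and approximate units. The commutative case of our result is thus essentially H. Tamano's theorem that $L$ is paracompact if and only if $L\times\beta L$ is normal \cite{Tamano}. For C$^*$-algebras the sufficiency of a partition of unity follows from Pedersen's theorem by a block decomposition, and we claim no novelty for that case. We know of no earlier noncommutative converse.

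Section~\ref{s:completion} extends the theorems of Busby and Taylor, and with them \cite[Theorems 2.2 and 3.6]{FGLP}, to all JB$^*$-triples, and proves the strict continuity of the triple product. In Section~\ref{s:algebras} we show that for JB$^*$-algebras our topology is the J-strict one. This gives positive answers to questions (Q1) and (Q2) of \cite{FGLP}, and to those raised there in Remark 2.8 and after Proposition 3.7. Section~\ref{s:tietze} contains the extension theorem for para-unital and for countably generated JB$^*$-triples (Theorem~\ref{t:tietze}). Triples carry no order, so the monotone liftings of \cite{FGLP,Ped} are replaced by a separation argument. The converse occupies Section~\ref{s:converse}, where we also describe the algebras $\B$ for which $\tilde\Phi$ is onto whatever the domain of $\Phi$. We close with two open problems.

\section{The strict completion of a JB$^*$-triple and its dual}\label{s:completion}

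We shall use the following standard facts about a JB$^*$-triple $E$.

\begin{enumerate}[(T1)]
\item We have $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$ \cite{FR86}. Quotients by closed ideals and $\ell_\infty$-sums of JB$^*$-triples are JB$^*$-triples. Each element admits an odd continuous functional calculus, and in particular a cube root \cite{Kaup}. A triple homomorphism is contractive and induces an isometry on the quotient by its kernel \cite[Lemma 1]{BDH}.
\item The bidual $E^{**}$ is a JB$^*$-triple with separately weak$^*$ continuous product. If $J$ is a closed ideal of $E$, then $E^{**}$ is the $\ell_\infty$-sum of the ideal $J^{**}$ and another weak$^*$ closed ideal \cite{BT,Horn}.
\item Elements $a,b$ are \emph{orthogonal}, $a\perp b$, if $L(a,b)=0$. This relation is symmetric, is equivalent to $\{a,a,b\}=0$, and implies $\|a+b\|=\max\{\|a\|,\|b\|\}$. The annihilator $S^\perp$ of any set $S$ is a closed \emph{inner ideal}, that is, a closed subspace $I$ with $\{I,E,I\}\subseteq I$. (See \cite[Lemma 1]{BFGMP} and \cite[Lemma 1.3]{FR85}; $a^\perp$ is the intersection of $E$ with a Peirce $0$-space of $E^{**}$.)
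\end{enumerate}

For $a\in E$ and $x\in M(E)$ put $\|x\|_a=\|\{a,a,x\}\|$. We call a net $(x_\lambda)$ in $M(E)$ \emph{vanishing} if it is bounded and $\|x_\lambda\|_a\to0$ for all $a\in E$. A seminorm on $M(E)$ is \emph{strict} if it tends to zero along every vanishing net. The \emph{strict topology} is the one generated by all strict seminorms. It is a mixed topology in the spirit of \cite{Wiweger}.

Strict seminorms are norm continuous, and each $\|\cdot\|_a$ is strict. Hence a bounded net is strictly null if and only if it is vanishing. A linear or conjugate linear map which preserves vanishing nets is strictly continuous.

Vanishing can be read as orthogonality. Given a directed set $\Lambda$, let $W$ be the quotient of $\ell_\infty(\Lambda,M(E))$ by the closed ideal of norm null nets. This JB$^*$-triple contains $M(E)$ as the classes of the constant nets, and by (T3),
\begin{equation}\label{eq:orth}
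\|x_\lambda\|_a\to0\quad\Longleftrightarrow\quad a\perp[x_\lambda]\ \text{ in } W.
\end{equation}

\begin{lemma}\label{l:vanishing}
Let $(x_\lambda)$ be a bounded net in $M(E)$.
\begin{enumerate}[$(a)$]
\item If $S$ generates $E$ as a closed inner ideal and $\|x_\lambda\|_a\to0$ for all $a\in S$, then $(x_\lambda)$ is vanishing.
\item If $(x_\lambda)$ is vanishing, it is weak$^*$ null in $E^{**}$. In particular, the strict topology is Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from \eqref{eq:orth}, since $E\cap[x_\lambda]^\perp$ is a closed inner ideal of $E$. For $(b)$, a weak$^*$ cluster point $x$ satisfies $\{a,a,x\}=0$, and hence $\{x,x,a\}=0$, for all $a\in E$. By weak$^*$ density $\{x,x,x\}=0$, so $x=0$.
\end{proof}

\begin{theorem}\label{t:product}
The triple product of $M(E)$ is separately strictly continuous, and jointly strictly continuous on bounded sets.
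\end{theorem}

\begin{proof}
Let $N$ be the annihilator of $E$ in $W$, and put $V=M(E)+N$. By \eqref{eq:orth}, both assertions follow if we show that $\{u,v,w\}\in N$ whenever $u,v,w\in V$ and one of them lies in $N$.

We first check that every triple product of elements $e\in E$, $n\in N$ and $v\in V$, in any order, is zero. This is clear if $v$ occupies an outer position. Otherwise write $e=\{c,c,c\}$ with $c\in E$. Adding the expressions given by \eqref{eq:jordan} for the commutators $[L(c,c),L(c,v)]$ and $[L(c,v),L(c,c)]$, we get
\[
L(e,v)=2L(c,\{c,c,v\})-L(\{c,v,c\},c).
\]
Both $\{c,c,v\}$ and $c$ lie in $E$, so they are orthogonal to $n$. Thus $\{e,v,n\}=0$.

Now take $a\in E$ and expand $L(a,a)\{u,v,w\}$ by \eqref{eq:jordan}. Since $L(a,a)N=\{0\}$ and $L(a,a)V\subseteq E$, all three terms are zero.
\end{proof}

The next proof uses the convexity argument familiar from quasicentral approximate units \cite{Arveson}.

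\begin{proposition}\label{p:density}
The closed unit ball of $E$ is strictly dense in that of $M(E)$.
\end{proposition}

\begin{proof}
Let $x\in M(E)$ with $\|x\|\le1$, and let $a_1,\dots,a_n\in E$. Choose a net $(y_\lambda)$ in the unit ball of $E$ converging weak$^*$ to $x$. The $n$-tuples $(\{a_j,a_j,y_\lambda-x\})_j$ belong to $E^n$ and converge weakly to zero there. By Mazur's theorem, a convex combination $y$ of the $y_\lambda$ makes $\max_j\|y-x\|_{a_j}$ as small as we wish. This yields a net in the unit ball of $E$ whose difference with $x$ is vanishing.
\end{proof}

\begin{theorem}\label{t:complete}
For every JB$^*$-triple $E$, restriction to $E$ is an isometry of the strict dual of $M(E)$ onto $E^*$, and $M(E)$ is the strict completion of $E$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:vanishing}, each $\varphi\in E^*$, regarded as a functional on $M(E)\subseteq E^{**}$, is strictly continuous. Proposition~\ref{p:density} shows that a strictly continuous functional, and its norm, are determined by the restriction to $E$. This proves the first assertion.

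Let $(x_\lambda)$ be a strictly Cauchy net, not necessarily bounded, and put $x(\varphi)=\lim_\lambda\varphi(x_\lambda)$ for $\varphi\in E^*$. If $(\varphi_n)$ is norm null in $E^*$, the seminorm $\sup_n|\varphi_n(\cdot)|$ is strict, and hence eventually bounded along $(x_\lambda)$. So the linear functional $x$ is bounded on every null sequence, and $x\in E^{**}$.

For $a\in E$, the net $\{a,a,x_\lambda\}$ is norm Cauchy in $E$ and tends weak$^*$ to $\{a,a,x\}$. Therefore $\{a,a,x\}\in E$, and polarization gives $x\in M(E)$. By the first assertion and the Hahn--Banach theorem, every strict seminorm $q$ is weak$^*$ lower semicontinuous. Hence $q(x_\lambda-x)\le\liminf_\mu q(x_\lambda-x_\mu)\to0$. Thus $M(E)$ is complete, and $E$ is dense in it by Proposition~\ref{p:density}.
\end{proof}

\begin{remark}
In general the seminorms $\|\cdot\|_a$ do not generate the strict topology. Let $E_n$ be the triple of continuous functions on the unit sphere of $\mathbb C^{n+1}$ with $f(\lambda s)=\lambda f(s)$ for $|\lambda|=1$, and let $E$ be the $c_0$-sum of the $E_n$. The $n$th component of $x\in M(E)$ is $x_n=\sum_j\{s_j,s_j,x\}$, where $s_j\in E_n$ are the coordinate functions. So the seminorm $\sup_n2^{-n}\|x_n\|$ is strict. It is not dominated by finitely many $\|\cdot\|_a$, because any $n$ elements of $E_n$ have a common zero by the Borsuk--Ulam theorem.
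\end{remark}

\section{Strict seminorms on the multipliers of a JB$^*$-algebra}\label{s:algebras}

Let $\A$ be a JB$^*$-algebra. We have $a\circ x=\{a^{1/2},a^{1/2},x\}$ for $a\in\A_+$, and
\[
\{a,a,x\}=(a\circ a^*)\circ x+(x\circ a^*)\circ a-(a\circ x)\circ a^*\qquad(a\in\A).
\]
Hence the seminorms $\|\cdot\|_a$ generate the J-strict topology. Our aim is to show that every strict seminorm is J-strictly continuous. For C$^*$-algebras this is due to Taylor \cite{Taylor}.

By the Shirshov--Cohn theorem, the JB$^*$-algebra generated by $\one$ and two self-adjoint elements $a,x\in\A^{**}$ embeds in a C$^*$-algebra \cite[Corollary 2.2]{Wright}. Associative products of Jordan elements will always refer to such an embedding. Put
\[
\nu_a(x)=\|U_a(x^2)\|^{1/2}=\|U_x(a^2)\|^{1/2}=\|ax\|.
\]
For $a=b^2$ with $b\geq 0$, the identity $ax=a\circ x+b(b\circ x)-(b\circ x)b$, used in \cite[Lemma 2.3]{FGLP}, gives
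\begin{equation}\label{eq:nu}
\|a\circ x\|\le\nu_a(x)\le\|a\circ x\|+2\|b\|\,\|b\circ x\|.
\end{equation}

We note one consequence. Suppose that $0\le y_\lambda\le\one$ in $M(\A)$ and that $y_\lambda$ decreases weak$^*$ to $0$. For $a\in\A_+$ the elements $U_a(y_\lambda)$ lie in $\A$, so Dini's theorem on the quasi-state space gives $\nu_a(y_\lambda)^2\le\|U_a(y_\lambda)\|\to0$. Thus:
\begin{enumerate}
\item[(D)] A bounded monotone net in $M(\A)_{sa}$ whose weak$^*$ limit lies in $M(\A)$ converges strictly.
\end{enumerate}
Approximate units will be increasing nets of positive contractions.

\begin{theorem}\label{t:seminorms}
Let $(e_\lambda)$ be an approximate unit of $\A$. For a norm continuous seminorm $q$ on $M(\A)$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $q$ is J-strictly continuous.
\item $q$ is strict.
\item $\lim_\lambda\sup_{\|x\|\le1}q(U_{\one-e_\lambda}(x))=0$.
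\item There is $a\in\A_+$ with $q(x)\le\|U_a(x\circ x^*)\|^{1/2}$ for all $x\in M(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(a)\Rightarrow(b)$ is clear. If $x=x_1+ix_2$ with $x_1,x_2$ self-adjoint, then $x\circ x^*=x_1^2+x_2^2$, so
\begin{equation}\label{eq:parts}
\max_j\nu_a(x_j)\le\|U_a(x\circ x^*)\|^{1/2}\le\nu_a(x_1)+\nu_a(x_2).
\end{equation}
The involution is J-strictly continuous, and hence \eqref{eq:nu} gives $(d)\Rightarrow(a)$.

$(b)\Rightarrow(c)$. We argue as in \cite[Proposition 3.7]{FGLP}. Take any self-adjoint contractions $x_\lambda\in M(\A)$ and set $y_\lambda=U_{\one-e_\lambda}(x_\lambda)$. For $a\in\A_+$,
\[
\nu_a(y_\lambda)^2=\|U_{\one-e_\lambda}U_{x_\lambda}U_{\one-e_\lambda}(a^2)\|\le\|U_{\one-e_\lambda}(a^2)\|\to0.
\]
So $(y_\lambda)$ is vanishing and $q(y_\lambda)\to0$. This gives $(c)$.

$(c)\Rightarrow(d)$. We may assume that $q\le\|\cdot\|$. For $k\ge1$ choose $u_k$ among the $e_\lambda$ with $q(U_{\one-u_k}(x))\le\frac12 4^{-k}\|x\|$ for all $x$, and let $h=\sum_k2^{-k}u_k$. For self-adjoint $y$ we have $\|y-U_{\one-u_k}(y)\|\le3\nu_{u_k}(y)$ and $\nu_{u_k}(y)^2\le2^k\|U_y(h)\|$. With $\delta_k=32^{-k}/36$ this yields
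\begin{equation}\label{eq:qk}
q(y)\le\tfrac12\,4^{-k}\big(\|y\|+\delta_k^{-1/2}\,\nu_{h^{1/2}}(y)\big)\qquad(y\in M(\A)_{sa},\ k\geq1).
\end{equation}
Let $v_0=\one$, and for $k\geq1$ let $v_k=f_k(h)$, where $f_k$ is continuous, $0\le f_k\le1$, $f_k=1$ on $[0,\delta_{k+1}]$ and $f_k=0$ on $[\delta_k,\infty)$. Then $w_k=v_k-v_{k+1}$ and $b=\sum_{k\ge0}2^{-k}w_k$ lie in $\A_+$.

Fix $x\in M(\A)_{sa}$ and work in a C$^*$-algebra containing $\one$, $h$ and $x$. The element
\[
y_k=U_{v_k}(x)-U_{v_{k+1}}(x)=w_kxv_k+v_{k+1}xw_k
\]
satisfies $\|y_k\|\le2\|w_kx\|$ and, for $k\ge1$, $\|h^{1/2}y_k\|\le2\delta_k^{1/2}\|w_kx\|$. Also $\|w_kx\|\le2^k\|bx\|$, because $w_k$ commutes with $b$ and $0\le w_k\le2^kb$. By \eqref{eq:qk}, or by $q\le\|\cdot\|$ when $k=0$, we get $q(y_k)\le2^{1-k}\nu_b(x)$. Similarly $q(U_{v_m}(x))\le4^{-m}\|x\|$. Since $x=\sum_{k<m}y_k+U_{v_m}(x)$ for all $m$, it follows that $q(x)\le4\nu_b(x)$. By \eqref{eq:parts}, $(d)$ holds with $a=8b$.
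\end{proof}

The four questions of \cite{FGLP} can now be answered.

\begin{corollary}\label{c:questions}
Let $\A$ be a JB$^*$-algebra with an approximate unit $(e_\lambda)$.
\begin{enumerate}[$(a)$]
\item The J-strict topology of $M(\A)$ equals the strict topology, and is generated by the seminorms $x\mapsto\|U_a(x\circ x^*)\|^{1/2}$ with $a\in\A_{sa}$.
\item The Jordan product of $M(\A)$ is separately J-strictly continuous.
\item It is jointly J-strictly continuous on bounded sets.
\item A set $\mathcal F\subseteq\A^*$ is J-strictly equicontinuous if and only if it is bounded and $\|\varphi U_{\one-e_\lambda}\|\to0$ uniformly in $\varphi\in\mathcal F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(a)$ follows from Theorem~\ref{t:seminorms}, since $a$ and $|a|$ define the same seminorm. Parts $(b)$ and $(c)$ follow from $(a)$ and Theorem~\ref{t:product}, as $x\circ y=\{x,\one,y\}$. For $(d)$, apply Theorem~\ref{t:seminorms} to $q=\sup_{\varphi\in\mathcal F}|\varphi(\cdot)|$.
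\end{proof}

The necessary condition in \cite[Proposition 3.7]{FGLP} is printed with $\varphi-\varphi U_{e_\lambda}$. The functional estimated in its proof is $\varphi U_{\one-e_\lambda}$, as in $(d)$.

\section{Extension of surjective triple homomorphisms}\label{s:tietze}

Let $\Phi:E\to F$ be a surjective triple homomorphism between JB$^*$-triples. By (T2), $\Phi^{**}$ is a triple homomorphism, and it restricts to a map $\tilde\Phi:M(E)\to M(F)$. This map is strictly continuous, since $\|\tilde\Phi(x)\|_{\Phi(a)}\le\|x\|_a$. The next lemma takes over the role of the intermediate value theorem \cite[Theorem 4.1]{FGLP}.

\begin{lemma}\label{l:lift}
Let $G\subseteq E$ be finite and $\varepsilon>0$. Suppose that $a\in E$ and $b\in F$ have norm less than $1$, and that $\|b-\Phi(a)\|_{\Phi(g)}<\varepsilon$ for all $g\in G$. Then there is $a'\in E$ with $\|a'\|<1$, $\Phi(a')=b$, and $\|a'-a\|_g<\varepsilon$ for all $g\in G$.
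\end{lemma}

\begin{proof}
Let $J=\ker\Phi$, and let $P$ be the projection of $E^{**}$ onto $J^{**}$ given by (T2). It commutes with each $L(g,g)$, and $\|y-Py\|=\|\Phi(y)\|$ for $y\in E$. Choose $c\in E$ with $\Phi(c)=b$, and put $w=c+P(a-c)=Pa+(c-Pc)$. Then $\|w\|<1$ and
\[
\|L(g,g)(w-a)\|=\|\Phi(L(g,g)(c-a))\|<\varepsilon\qquad(g\in G).
\]
In the $\ell_\infty$-sum of $1+|G|$ copies of $E$ consider the convex set
\[
Y=\big\{\big(y,(\varepsilon^{-1}L(g,g)(y-a))_{g\in G}\big):y\in c+J\big\}.
\]
As $w\in c+J^{**}$, the weak$^*$ closure of $Y$ in the bidual contains a point of norm less than $1$. If $Y$ missed the open unit ball, some norm one functional would have real part at least $1$ on $Y$, and so on its weak$^*$ closure. Hence $Y$ meets the open unit ball.
\end{proof}

We call a JB$^*$-triple $E$ \emph{para-unital} if it contains a family $(a_i)_{i\in I}$ such that
\begin{enumerate}[(P1)]
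\item the sets $\{a_i,E,a_j\}$ ($i,j\in I$) span a dense subspace of $E$;
\item each $a_i$ is orthogonal to $a_j$ for all but countably many $j$.
\end{enumerate}
Such a family generates $E$ as a closed inner ideal. We show next that a given multiplier of a quotient of $E$ splits into countably generated orthogonal blocks.

\begin{lemma}\label{l:blocks}
Let $(a_i)_{i\in I}$ satisfy {\rm(P1)} and {\rm(P2)}, put $b_i=\Phi(a_i)$, and let $z\in M(F)$ with $\|z\|<1$. There is a partition of $I$ into countable sets $I_\gamma$ with the following properties.
\begin{enumerate}[$(a)$]
\item The closed inner ideals $E_\gamma$ generated by $\{a_i:i\in I_\gamma\}$ are pairwise orthogonal.
\item For every $\gamma$, every finite $G\subseteq I_\gamma$ and every $\varepsilon>0$, there is $u\in\Phi(E_\gamma)$ with $\|u\|<1$ and $\|z-u\|_{b_i}<\varepsilon$ for all $i\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
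The span $F_0$ of the sets $\{b_i,F,b_j\}$ is dense in $F$. Annihilators are closed inner ideals, so by (P2) each element of $F_0$, and then each element of $F$, is orthogonal to $b_j$ for all but countably many $j$.

Write $L_i=L(b_i,b_i)$. If $a_i\perp a_j$, then $L_i$ and $L_j$ commute by \eqref{eq:jordan}. Join $i$ and $j$ by an edge if $a_i\not\perp a_j$, or if $a_i\perp a_j$ and $L_jL_iz\ne0$. This relation is symmetric. Since $L_iz\in F$, each vertex has countably many neighbours. Let the $I_\gamma$ be the connected components. They are countable, and $(a)$ holds because annihilators are closed inner ideals.

Fix $\gamma$ and define two subspaces of $F$ by
\[
R=\{b_j:j\notin I_\gamma\}^\perp,\qquad K=\{k\in F:\{R,k,R\}=\{0\}\}.
\]
The inner ideal $R$ contains $\Phi(E_\gamma)$, and contains $L_iz$ for $i\in I_\gamma$. For $m\in R$ and $k\in K$ we have $\|m\|^3=\|\{m,m+k,m\}\|\le\|m\|^2\|m+k\|$, that is,
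\begin{equation}\label{eq:RK}
\|m\|\le\|m+k\|.
\end{equation}
If $i\in I_\gamma$, then $L_iR\subseteq R$, and so $L_iK\subseteq K$ by \eqref{eq:jordan}. If $j\notin I_\gamma$ and $y,y'\in F$, then $L(y,b_j)$ vanishes on $R$. Hence, for $m,m'\in R$,
\[
\{m,\{b_j,y,y'\},m'\}=-L(y,b_j)\{m,y',m'\}=0.
\]
Thus $\{b_j,F,F\}\subseteq K$ for $j\notin I_\gamma$, and therefore $F_0\subseteq\Phi(E_\gamma)+K$.

By Proposition~\ref{p:density} there is $y\in F_0$ with $\|y\|<1$ and $\|z-y\|_{b_i}<\varepsilon$ for $i\in G$. Write $y=u+k$ with $u\in\Phi(E_\gamma)$ and $k\in K$. Then \eqref{eq:RK} gives $\|u\|\le\|y\|<1$ and $\|L_i(z-u)\|\le\|L_i(z-u)-L_ik\|<\varepsilon$ for $i\in G$.
\end{proof}

\begin{theorem}\label{t:tietze}
Let $\Phi:E\to F$ be a surjective triple homomorphism between JB$^*$-triples. Suppose that $E$ is para-unital, or that it is generated as a closed inner ideal by a countable set. Then the strictly continuous triple homomorphism $\tilde\Phi:M(E)\to M(F)$ is surjective, and every element of $M(F)$ has a preimage of the same norm.
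\end{theorem}

\begin{proof}
Let $z\in M(F)$ with $\|z\|<1$. If $E$ is para-unital, apply Lemma~\ref{l:blocks}. In the other case take a countable generating family $(a_i)_{i\in I}$ and the single block $I_\gamma=I$, $E_\gamma=E$. The conclusions of that lemma then hold by Proposition~\ref{p:density}.

Write each $I_\gamma$ as the union of an increasing sequence of finite sets $G_{\gamma,n}$. Choose $u_{\gamma,n}\in\Phi(E_\gamma)$ with $\|u_{\gamma,n}\|<1$ and $\|z-u_{\gamma,n}\|_{b_i}<2^{-n-1}$ for $i\in G_{\gamma,n}$. Lift $u_{\gamma,1}$ to the open unit ball of $E_\gamma$, and apply Lemma~\ref{l:lift} repeatedly to $\Phi|_{E_\gamma}$. We obtain $x_{\gamma,n}\in E_\gamma$ with
\[
\|x_{\gamma,n}\|<1,\qquad\Phi(x_{\gamma,n})=u_{\gamma,n},\qquad\|x_{\gamma,n+1}-x_{\gamma,n}\|_{a_i}<2^{-n}\quad(i\in G_{\gamma,n}).
\]

For a finite set $\Gamma$ of blocks put $y_{\Gamma,n}=\sum_{\gamma\in\Gamma}x_{\gamma,n}$. By orthogonality this net lies in the unit ball of $E$. If $i\in I_\gamma$ and $\gamma\in\Gamma$, then $L(a_i,a_i)y_{\Gamma,n}=L(a_i,a_i)x_{\gamma,n}$. So the net is Cauchy for each $\|\cdot\|_{a_i}$. By Lemma~\ref{l:vanishing}$(a)$, applied to the net of differences, it is strictly Cauchy. Let $x\in M(E)$ be its limit (Theorem~\ref{t:complete}).

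In the same way $\|\Phi(y_{\Gamma,n})-z\|_{b_i}\to0$ for all $i$. The $b_i$ generate $F$ as a closed inner ideal, so $\Phi(y_{\Gamma,n})\to z$ strictly. Therefore $\tilde\Phi(x)=z$. Applying to $x$ the odd function which equals $\min\{t,\|z\|\}$ for $t\ge0$, we get a preimage of norm $\|z\|$.
\end{proof}

It remains to identify the para-unital JB$^*$-algebras. Recall that two positive elements are orthogonal if and only if their Jordan product is zero, if and only if their range projections are orthogonal. For $S\subseteq\A_+$ put $r(S)=\sup\{r(a):a\in S\}$. If $S$ is countable, then $r(S)=r(h)$, where $h$ is any norm convergent sum of the elements of $S$ with strictly positive coefficients. We call such an $h$ a \emph{weighted sum} of $S$.

\begin{proposition}\label{p:para}
For a JB$^*$-algebra $\A$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\A$ is a para-unital JB$^*$-triple.
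\item There are pairwise orthogonal $h_\gamma\in\A_+$ with $\sum_\gamma r(h_\gamma)=\one$.
\item $\A$ has a partition of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(b)$. Apply Lemma~\ref{l:blocks} to the identity map and $z=\frac12\one$. Its part $(b)$ shows that $a_i\circ a_i^*=\{a_i,a_i,\one\}\in E_\gamma$ for $i\in I_\gamma$. Let $h_\gamma\in E_\gamma$ be a weighted sum of these elements, and put $q=\one-\sum_\gamma r(h_\gamma)$. Then $U_q(a_i\circ a_i^*)=0$, so $\{q,q,a_i\}=q\circ a_i=0$ by \eqref{eq:parts} and \eqref{eq:nu}. Thus $q$ is orthogonal to every $a_i$, hence to $\A$, and so $q=0$.

$(b)\Rightarrow(a)$. The family $(h_\gamma)$ satisfies (P2). If $h$ is a finite sum of its members, the span in (P1) contains $U_h(\A)$. Its weak$^*$ closure therefore contains $U_{r(h)}(x)=\lim_nU_hU_{(h+\one/n)^{-1}}(x)$ for all $x\in\A^{**}$. These projections $r(h)$ increase to $\one$, so the span is weak$^*$ dense in $\A^{**}$, and hence norm dense in $\A$.

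$(b)\Rightarrow(c)$. Use the elements $f_n(h_\gamma)$, $n\geq1$, where $f_n(t)=\min\{nt,1\}-\min\{(n-1)t,1\}$.

$(c)\Rightarrow(b)$. Let $(a_i)$ be a partition of unity. By (D), $\sum_ia_i\circ a_j$ converges in norm, so each $a_j$ is orthogonal to all but countably many $a_i$. The graph of non-orthogonality thus has countable components. Their weighted sums $h_\gamma$ are pairwise orthogonal, and no state vanishes on all of them.
\end{proof}

In particular $\sigma$-unital JB$^*$-algebras are para-unital, and Theorem~\ref{t:tietze} contains \cite[Theorem 4.4 and Proposition 4.5]{FGLP}. It also applies to all separable JB$^*$-triples, to the compact operators on any Hilbert space, to $c_0$-sums of para-unital triples, and to $C_0(L,\A)$ with $L$ paracompact and $\A$ para-unital.

\section{The converse: a noncommutative Tamano theorem}\label{s:converse}

We now prove that the hypothesis found above is the weakest one of its kind.

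\begin{theorem}\label{t:main}
For a JB$^*$-algebra $\A$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\A$ has a partition of unity.
\item Every JB$^*$-algebra containing $\A$ as a nondegenerate subalgebra has the Tietze property.
\end{enumerate}
If $\A$ is a C$^*$-algebra, it suffices to consider C$^*$-algebras and $^*$-homomorphisms in $(b)$.
\end{theorem}

In this section a homomorphism and its normal extension to the bidual are denoted by the same letter. A Jordan $^*$-homomorphism $\theta:\A\to\D$ is \emph{nondegenerate} if $\theta(\one)=\one$. By (D), this means that it preserves approximate units. If $(b)$ holds, every such $\D$ has the Tietze property, even when $\theta$ is not injective. Indeed, $a\mapsto(a,\theta(a))$ embeds $\A$ nondegenerately in $\A\oplus\D$, and the property passes to direct summands.

The plan is to show that $(b)$ forces many projections $r(S)$ to be multipliers. By a \emph{rule} we mean a map $f$ assigning to each non-empty finite $G\subseteq\A_+$ a countable set $f(G)\subseteq\A_+$. A set $S\subseteq\A_+$ is \emph{$f$-stable} if $f(G)\subseteq S$ for all such $G\subseteq S$. Every set $T\subseteq\A_+$ lies in a smallest $f$-stable set, which has cardinality at most $\max\{|T|,\aleph_0\}$.

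In the next two lemmas, given a countable $S\subseteq\A_+$, we let $h$ be a weighted sum of $S$ and write
\[
p=r(S)=r(h),\qquad e_n=\min\{nh,\one\}\in\A.
\]
Thus $e_n$ increases to $p$. The first lemma treats the special part of $\A$. In it a free product replaces the product space of Tamano's theorem. The realization of nearby functionals by nearby representations goes back to \cite{Bichteler}.

\begin{lemma}\label{l:special}
Assume condition $(b)$ of Theorem~\ref{t:main}, and let $\theta$ be a Jordan $^*$-homomorphism of $\A$ into a C$^*$-algebra $C$. There is a rule $f$ such that, for every countable $f$-stable $S$ and every $a\in\A_+$,
\[
\|\theta(U_a((p-e_n)^2))\|\to0.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta(\A)$ generates $C$, so that $\theta$ is nondegenerate. Let $P=C*C$ be the full non-unital free product, with canonical embeddings $\iota_1,\iota_2$. Let $\mu:P\to C$ be the $^*$-homomorphism with $\mu\iota_1=\mu\iota_2=\mathrm{id}$. Put $\iota(c)=\operatorname{diag}(\iota_1(c),\iota_2(c))$, and let $\D$ be the hereditary C$^*$-subalgebra of $M_2(P)$ generated by $\iota(C)$. Then $\iota\theta:\A\to\D$ is nondegenerate, and $\mu$, applied entrywise, maps $\D$ onto $M_2(C)$.

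By hypothesis, the multiplier $\left(\begin{smallmatrix}0&\one\\ \one&0\end{smallmatrix}\right)$ of $M_2(C)$ lifts to a self-adjoint contraction $x\in M(\D)\subseteq M_2(P^{**})$. Its $(1,2)$ entry $y$ satisfies
\begin{equation}\label{eq:fold}
y\,\iota_2(b)\in P,\qquad\mu(y\,\iota_2(b))=b\qquad(b\in C).
\end{equation}
For $a\in\A_+$, let $f(\{a\})$ consist of a sequence $(u_k)$ in $\A_+$ with $\iota\theta(u_k)\,x\,\iota\theta(a)\to x\,\iota\theta(a)$. Let $f$ be empty on all other sets.

Suppose that $S$ is countable and $f$-stable, and put $p'=\theta(p)$. Then $(\one-\iota(p'))\,x\,\iota\theta(a)=0$ for all $a\in S$, whence $(\one-\iota(p'))\,x\,\iota(p')=0$. Being self-adjoint, $x$ commutes with $\iota(p')$. Therefore
\begin{equation}\label{eq:intertwine}
\iota_1(p')\,y=y\,\iota_2(p').
\end{equation}

Assume that the conclusion fails for some $a$, and put $c=\theta(a)$. Let $C^{**}$ act on the space $H_0$ of the universal representation. The decreasing sequence $\|c\,\theta(p-e_n)\|$ stays above some $\varepsilon>0$. So there are vectors $\xi_n=\theta(p-e_n)\eta_n$, with $\|\eta_n\|=1$, such that
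\[
\|\xi_n\|\le1,\qquad p'\xi_n=\xi_n,\qquad\|\theta(h)\xi_n\|\le1/n,\qquad\|c\xi_n\|>\varepsilon.
\]
Pass to a subnet $(\xi_\lambda)$ whose vector functionals converge weak$^*$ on $C+\mathbb C\one$. Let $(\pi,H,\xi)$ be the GNS triple of the limit. Then $\pi(c)\xi\ne0$ and $\pi(\theta(h))\xi=0$. Extending $\pi|_C$ normally, we get $\pi(p')\xi=0$. We claim that
\begin{equation}\label{eq:claim}
|\langle\pi(b)\xi,\xi\rangle|\le\|\pi(p')\pi(b)\xi\|\qquad(b\in C).
\end{equation}
This will give a contradiction. Indeed, as $b$ runs through an approximate unit of $C$, the right side tends to $\|\pi(p')\xi\|=0$. The left side tends to the squared norm of the projection of $\xi$ onto $\overline{\pi(C)H}$, which is positive since $\pi(c)\xi\neq0$.

To prove \eqref{eq:claim}, put $d=y\,\iota_2(b)$ and fix $\delta>0$. Choose a linear combination $d'$ of words $\iota_{j_1}(c_1)\cdots\iota_{j_k}(c_k)$ with $\|d-d'\|<\delta$. Let $g_1,\dots,g_m$ list $\one$ and all the tails $c_l\cdots c_k$ of these words. The Gram matrices of $(g_i\xi_\lambda)_i$ converge to the Gram matrix of $(\pi(g_i)\xi)_i$, and the same holds for their square roots.

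Embed $H_0$ isometrically in $\mathcal K=\mathbb C^m\oplus H_0\oplus H$ by sending $g_i\xi_\lambda$ to the $i$th column of the corresponding square root, and the orthogonal complement of these vectors into the summand $H_0$. Embed $H$ in the same manner, using the vectors $\pi(g_i)\xi$ and the summand $H$. With these identifications, which depend on $\lambda$,
\begin{equation}\label{eq:close}
\|g_i\xi_\lambda-\pi(g_i)\xi\|\to0\qquad(1\le i\le m).
\end{equation}
Extend the representations of $C$ on $H_0$ and on $H$ by zero to $\mathcal K$. There is a representation $\sigma_\lambda$ of $P$ such that $\sigma_\lambda\iota_1$ is the first of them and $\sigma_\lambda\iota_2$ is the second.

By \eqref{eq:close}, for either value of $j$, the operator $\sigma_\lambda\iota_j(c_l)$ maps $\pi(c_{l+1}\cdots c_k)\xi$ to $\pi(c_l\cdots c_k)\xi$ with an error tending to zero. Hence $\|\sigma_\lambda(d')\xi-\pi(\mu(d'))\xi\|\to0$. Also $\|\xi_\lambda-\xi\|\to0$. Together with \eqref{eq:fold} this gives
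\[
\limsup_\lambda|\langle\sigma_\lambda(d)\xi,\xi_\lambda\rangle-\langle\pi(b)\xi,\xi\rangle|\le2\delta.
\]
On the other hand, $\sigma_\lambda\iota_1(p')$ fixes $\xi_\lambda$, so \eqref{eq:intertwine} yields
\[
|\langle\sigma_\lambda(d)\xi,\xi_\lambda\rangle|=|\langle\sigma_\lambda(y)\pi(p')\pi(b)\xi,\xi_\lambda\rangle|\le\|\pi(p')\pi(b)\xi\|.
\]
As $\delta$ is arbitrary, \eqref{eq:claim} follows.
\end{proof}

The exceptional part requires different test algebras. Let $V$ be the $27$-dimensional exceptional JB$^*$-algebra. Let $X$ be the set of all Jordan $^*$-homomorphisms $\A\to V$, which is compact for pointwise convergence. For $\pi\in X$, the projection $\pi(\one)$ is the unit of the finite-dimensional algebra $\pi(\A)$.

\begin{lemma}\label{l:exceptional}
Assume condition $(b)$ of Theorem~\ref{t:main}. There is a rule $f$ such that, for every countable $f$-stable $S$ and every $a\in\A_+$,
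\[
\sup_{\pi\in X}\|\pi(U_a((p-e_n)^2))\|\to0.
\]
\end{lemma}

\begin{proof}
Fix $g\in\A_+$ and a rational $t>0$. Let $N$ be the closed set of those $\pi\in X$ for which the spectrum of $\pi(g)$ misses $(t,2t)$. Let $e=k(g)\in\A$, where $k$ is $0$ on $[0,t]$, $1$ on $[2t,\infty)$, and affine in between. Then $\pi(e)$ is a projection for every $\pi\in N$. Put
\[
Q=\prod_{a\in\A_+}[0,\|a\|],\qquad Y=N\times Q,\qquad\tau(\pi)=\big(\|\pi(U_{\one-e}(a))\|\big)_{a\in\A_+}.
\]
The map $\tau:N\to Q$ is continuous.

For a closed set $Z\subseteq Y$, let $\D(Z)$ be the JB$^*$-algebra of continuous functions $d:Z\to V$ with $d(\pi,s)\in U_{\pi(\one)}(V)$ at every point. Map $\A$ into it by $\hat a(\pi,s)=\pi(a)$. Let $(u_\lambda)$ be an approximate unit of $\A$. For self-adjoint $d\in\D(Z)$, the continuous functions $d^2-U_d(\hat u_\lambda)$ decrease pointwise to zero, and hence uniformly. So $a\mapsto\hat a$ is nondegenerate, and $U_{\hat u_\lambda}(d)\to d$. If $d'$ is any continuous extension of $d$ to $Y$, then $U_{\hat u_\lambda}(d')\in\D(Y)$. Thus the restriction map $\D(Y)\to\D(Z)$ has dense range, and is therefore onto.

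Take for $Z$ the union of $N\times\{0\}$ and the graph of $\tau$. Define a projection valued function $z$ on $Z$ by
\[
z(\pi,0)=0,\qquad z(\pi,\tau(\pi))=\pi(\one-e).
\]
This is consistent, since $\tau(\pi)=0$ implies $\pi((\one-e)^2)=0$. For $d\in\D(Z)$, the function $z\circ d$ equals $0$ on one closed piece of $Z$ and $d-\hat e\circ d$ on the other, so it lies in $\D(Z)$. Hence $\D(Z)$ is an ideal of the JB$^*$-algebra $\D(Z)+\mathbb Cz$. The component of $z$ in $\D(Z)^{**}$ (see (T2)) is a projection in $M(\D(Z))$ which multiplies $\D(Z)$ as $z$ does. By hypothesis it lifts to some $x\in M(\D(Y))$ with $0\le x\le\one$.

Let $x(\pi,s)\in V$ be the image of $x$ under the normal extension of the evaluation at $(\pi,s)$. For each $a\in\A$, the function $d_a(\pi,s)=x(\pi,s)\circ\pi(a)$ is continuous on $Y$, and
\begin{equation}\label{eq:da}
d_a(\pi,0)=0,\qquad d_a(\pi,\tau(\pi))=\pi(\one-e)\circ\pi(a).
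\end{equation}
By the Stone--Weierstrass theorem, $d_a$ depends only on $\pi$ and on the coordinates of $s$ in a countable set $T(g,t,a)\subseteq\A_+$. Choose a rule $f$ such that, for all $g,a\in\A_+$, the set $f(\{g,a\})$ contains $g+a$ and includes $T(g,t,a)$ for every rational $t>0$.

Let $S$ be non-empty, countable and $f$-stable. We shall show that $\pi\mapsto\pi(U_a(p))$ is continuous on $X$. The lemma then follows from Dini's theorem, because $\pi(U_a(p-e_n))$ decreases to zero and $(p-e_n)^2\le p-e_n$.

Let $\pi_\lambda\to\pi$ in $X$. It suffices to prove convergence along a subnet. Since $V$ is finite-dimensional and $S$ is closed under sums, some $g\in S$ has $r(\pi(g))=\pi(p)$. Choose a rational $t>0$ such that $2t$ is smaller than every non-zero spectral value of $\pi(g)$, and use the objects constructed above for $g$ and $t$. Then $\pi\in N$, and $\pi_\lambda\in N$ eventually. Moreover $e\le p$ and $\pi(e)=\pi(p)$.

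The last equality shows that the coordinates of $s=\tau(\pi)$ indexed by $S$ are zero. Put $x_\lambda=x(\pi_\lambda,s)\ge0$. For $a\in S$, stability and \eqref{eq:da} give
\[
x_\lambda\circ\pi_\lambda(a)=d_a(\pi_\lambda,s)=d_a(\pi_\lambda,0)=0.
\]
So $x_\lambda$ is orthogonal to $\pi_\lambda(h)$, and hence to $\pi_\lambda(p)$. Pass to a subnet with $x_\lambda\to\bar x$ and $\pi_\lambda(p)\to\bar p$. Then $\bar x\ge0$, and $\bar p$ is a projection orthogonal to $\bar x$. Also $\bar p\ge\lim_\lambda\pi_\lambda(e)=\pi(p)$.

Now choose $a\in\A$ with $\pi(a)=\pi(\one)$. The continuity of $d_a$ and \eqref{eq:da} give $\bar x\circ\pi(\one)=\pi(\one-p)$. The Peirce decomposition for $\pi(\one)$ then shows that $\bar x=\pi(\one-p)+U_{1_V-\pi(\one)}(\bar x)\ge\pi(\one-p)$. Therefore $\bar p\perp\pi(\one-p)$, and so $\bar p-\pi(p)$ is orthogonal to $\pi(\one)$. For every $a\in\A_+$ we conclude that $\pi_\lambda(U_a(p))\to U_{\pi(a)}(\bar p)=\pi(U_a(p))$.
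\end{proof}

The proof ends with a transfinite decomposition in the manner of \cite{Kaplansky}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
A partition of unity of $\A$ is also one of any algebra containing $\A$ nondegenerately. So $(a)\Rightarrow(b)$ by Proposition~\ref{p:para} and Theorem~\ref{t:tietze}.

Assume $(b)$. By the Gelfand--Naimark theorem for JB-algebras (\cite[Theorem 9.5]{ASS}, \cite[Theorem 7.2.3]{HOS}), there is a Jordan $^*$-homomorphism $\theta$ of $\A$ into a C$^*$-algebra which, together with the members of $X$, separates the points of $\A$. The direct sum of these maps is therefore isometric. Let $f$ be the union of the rules given by Lemmas~\ref{l:special} and~\ref{l:exceptional}. If $\A$ is a C$^*$-algebra, take $\theta=\mathrm{id}$ and use only Lemma~\ref{l:special}; this accounts for the last assertion of the theorem.

\emph{Step 1: $r(S)\in M(\A)$ for every $f$-stable $S$.} Suppose first that $S$ is countable. For $m\ge n$ we have $(e_m-e_n)^2\le(p-e_n)^2$, so the two lemmas give $\nu_a(e_m-e_n)\to0$ for all $a\in\A_+$. Thus $(e_n)$ is strictly Cauchy, and its weak$^*$ limit $p$ lies in $M(\A)$ by Theorem~\ref{t:complete}.

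For general $S$, the countable $f$-stable sets $T\subseteq S$ form a directed family, and $r(T)$ increases to $r(S)$. If $(T_n)$ is an increasing sequence in this family, its union $T$ also belongs to it, and $r(T_n)\to r(T)$ strictly by (D). A net which is Cauchy along every increasing sequence of indices is Cauchy. Hence $r(S)\in M(\A)$.

\emph{Step 2: every projection $q\in M(\A)$ is an orthogonal sum of range projections of elements of $\A_+$.} We use induction on the least cardinality $\kappa$ of a set $S\subseteq\A_+$ with $q\le r(S)$.

If $\kappa\le\aleph_0$, then $q\le r(h)$ for some $h\in\A_+$, and $U_q(h)\in\A_+$. The projection $q'=q-r(U_q(h))$ satisfies $U_{q'}(h)=U_{q'}U_q(h)=0$ and $q'\le r(h)$. So $q'=0$, as required.

If $\kappa$ is uncountable, write $S=\{a_\alpha:\alpha<\kappa\}$. The map $U_{2q-\one}$ is an involutive normal automorphism of $\A^{**}$ which preserves $\A$. For $\alpha\le\kappa$, let $S_\alpha$ be the smallest $f$-stable set which contains $\{a_\beta:\beta<\alpha\}$ and is invariant under this automorphism. These sets increase, are continuous at limit ordinals, and satisfy $S_0=\emptyset$ and $|S_\alpha|<\kappa$ for $\alpha<\kappa$.

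By Step 1, the projections $p_\alpha=r(S_{\alpha+1})-r(S_\alpha)$, $\alpha<\kappa$, lie in $M(\A)$. They are pairwise orthogonal, and their sum is $r(S_\kappa)\ge q$. Each is fixed by $U_{2q-\one}$, and so commutes with $q$. Hence $q$ is the orthogonal sum of the projections $q\circ p_\alpha\in M(\A)$. Since $q\circ p_\alpha\le r(S_{\alpha+1})$, the induction hypothesis applies to each of them.

Taking $q=\one$ and using Proposition~\ref{p:para}, we obtain $(a)$.
\end{proof}

One might also look for a hypothesis on the range of $\Phi$. A variant of the Tychonoff plank shows that only the trivial one works.

\begin{proposition}\label{p:target}
Let $\B$ be a JB$^*$-algebra. The map $\tilde\Phi$ is surjective for every Jordan $^*$-homomorphism $\Phi$ of a JB$^*$-algebra onto $\B$ if and only if $M(\B)=\B+\mathbb C\one$.
\end{proposition}

\begin{proof}
The condition is sufficient because $\tilde\Phi$ is unital. Conversely, put $\B_1=\B+\mathbb C\one\subseteq M(\B)$. Let $I\cup\{\infty\}$ be the one-point compactification of a discrete set with $|I|>\max\{|\B|,\aleph_0\}$. Let $\A$ consist of the continuous functions $I\cup\{\infty\}\to\B_1$ whose value at $\infty$ lies in $\B$, and let $\Phi$ be the evaluation at $\infty$.

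Take $x\in M(\A)$ and put $z=\tilde\Phi(x)$. The evaluation at $i\in I$ sends $x$ to some $x_i\in M(\B_1)=\B_1$. Multiplying $x$ by a constant function $b\in\B$, we see that $x_i\circ b\to z\circ b$ as $i\to\infty$. So $x_i\circ b=z\circ b$ for all but countably many $i$. By the choice of $I$, a single $i$ serves for all $b$, and then $z=x_i$. Thus the range of $\tilde\Phi$ is $\B_1$.
\end{proof}

\section{Open problems}

Theorem~\ref{t:main} concerns $\A$ together with the algebras containing it nondegenerately. The Tietze property of $\A$ alone is weaker: it holds for every simple algebra, and for $C_0(L)$ with $L=[0,\omega_1)$, which is normal but not paracompact. Our proof of the converse also relies on projections, so it does not cover triples. We leave two questions unanswered.

\begin{enumerate}[(1)]
\item Is there an intrinsic description of the JB$^*$-algebras with the Tietze property, extending normality of the spectrum in the commutative case?
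\item What is the analogue of Theorem~\ref{t:main} for JB$^*$-triples?
\end{enumerate}

\end{document}
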